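# The bifractal law in a two-dimensional system of non-locally coupled oscillators with weak noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-dimensional non-local complex Ginzburg-Landau equation is studied analytically, with white noise of arbitrarily small positive intensity in the substance that mediates the coupling. The structure functions of the amplitude field are proved to have the exponents $\zeta(q)=\min(q,\beta)$, where $\beta$ is the zero of the moment Lyapunov exponent of one oscillator in the self-consistent mean field. This holds at every coupling strength and for all other parameters, apart from one marginal case. The power-law tail of the amplitude differences and the exponent of the spatial correlation are obtained as well. For $0<\beta<1$ the difference field is proved to be multi-fractal. Its generalized dimensions are found exactly below a critical order and are at most $2-\beta$ above it.

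**Oscillators that communicate through a diffusing substance can form fractal patterns, although the field acting on them is nearly smooth. The scaling laws of these patterns have been known from simulations and from an approximate stochastic model. Here they are derived from the equation of motion, with a weak noise included. The main step is to show that a few neighboring oscillators can be steered, at a small cost in probability, without disturbing the chaos in the rest of the system.**

## I. Introduction

Non-local coupling was introduced by Kuramoto [1], who found spatio-temporal chaos with power-law correlations at short distances. Nakao [2] simulated the non-local complex Ginzburg-Landau equation in two dimensions. He observed on-off intermittent amplitude differences, a multi-fractal difference field, and structure function exponents close to
$$\zeta(q)=\min(q,\beta).\tag{1}$$

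Equation (1) was predicted by Kuramoto and Nakao [3,4]. Their argument replaces the linearized dynamics by a scalar multiplier, assumes this multiplier to be Markovian, and represents the nonlinearity by a cutoff. Related studies [5,6] also rely on simulations and approximate models. The relation between the singularities of the difference field and those of the amplitude field was posed as an open problem in Ref. [3]. It was partly analyzed for driven one-dimensional arrays in Ref. [5], and Ref. [2] reports no satisfactory theory for it.

Rigorous links between power laws and zeros of moment Lyapunov exponents are known for random linear recursions [7] and for the two-point motion of finite-dimensional random systems [8,9]. Moment Lyapunov exponents on non-compact spaces are treated in Ref. [10]. These results use the Markov property of a single element. That property is lost under non-local coupling, because each element is driven by an infinite-dimensional field whose mixing properties are unknown. We know of no earlier proof of Eq. (1) for a self-consistently coupled system.

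In this paper we prove Eq. (1) for the system of Ref. [2] with arbitrarily weak noise. We assume neither weak coupling nor ergodicity. The noise is essential to the proof, and the strictly deterministic equation is not covered.

Changing the noise by Girsanov's theorem in order to impose a control is familiar from asymptotic coupling [11]. Inserting small perturbations into a matrix product is a device of Mañé and Bochi [12]. We combine these ideas with a localization of the control in space.

## II. Model

The oscillators fill the unit square with periodic boundary conditions. Let $G$ be the kernel of $(1-\gamma^{-2}\nabla^2)^{-1}$, that is, the periodized and normalized Bessel kernel $K_0(\gamma r)$. It is positive and square integrable, and its Fourier series gives
$$\|G(\cdot+\mathbf r)-G\|_2^2\le C|\mathbf r|^2\ln(1/|\mathbf r|)\qquad(|\mathbf r|\le 1/2).\tag{2}$$

If the production rate of the diffusing substance contains white noise, adiabatic elimination applies $G$ to that noise too. We obtain
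$$dW=\big[W-(1+ic_2)|W|^2W+K(1+ic_1)(\bar W-W)\big]dt+\sigma\,dB,\tag{3}$$
where $\bar W=G*W$, $B=G*\mathcal B$, and $\mathcal B$ is a complex cylindrical Wiener process. The field $B$ is continuous, and each $B(\mathbf r,\cdot)$ is a planar Brownian motion. We take $K\ge0$ and $\sigma>0$. The case $\sigma=0$ is the equation of Ref. [2].

The initial field is any continuous random field independent of the noise. We take its law invariant under translations and phase rotations, which amounts to averaging over position and phase. After subtracting $\sigma B$, Eq. (3) is an ordinary differential equation for a continuous function. Its solution is unique, and it is global by Lemma 1 below.

Put $b=K(1+ic_1)$, $\kappa=\sqrt{1+c_2^2}$ and $f(w)=(1-b)w-(1+ic_2)|w|^2w$. Each oscillator then obeys
$$dW=f(W)\,dt+dH,\qquad dH=b\bar W\,dt+\sigma\,dB.\tag{4}$$
We call $H$ the forcing. With a star for complex conjugation,
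$$Df(w)v=(1-b)v-(1+ic_2)(2|w|^2v+w^2v^*).\tag{5}$$

Averages are taken over the noise and over long times:
$$\langle F\rangle=\lim_{\tau\to\infty}\frac1\tau\int_\tau^{2\tau}\mathbb E\,F_t\,dt,\qquad \Pr(A)=\langle 1_A\rangle .\tag{6}$$
Here $F_t$ is the observable $F$ with its time origin moved to $t$. If the limit does not exist, we take it along any fixed free ultrafilter on the integers. We use only that $\langle\cdot\rangle$ is linear, positive and invariant under time shifts. Ordinary probability is written $\mathbb P$, and $\mathcal F_t$ is the past up to time $t$. Positive constants $c,C$ may change from line to line.

## III. Anomalous spatio-temporal chaos

Let $M(t',t)$ be the real $2\times2$ propagator of $\dot v=Df(W(\mathbf 0,t))v$, and put $M(T)=M(T,0)$. Define
$$\Lambda(s)=\limsup_{T\to\infty}\frac1T\ln\langle\|M(T)\|^s\rangle,\qquad \beta=\sup\{s\ge0:\Lambda(s)\le0\}.\tag{7}$$
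The function $\Lambda$ is finite by Lemma 1, it is convex, and $\Lambda(0)=0$. So if $\beta>0$, either $\Lambda<0$ on all of $(0,\beta)$ or $\Lambda\equiv0$ there. We call the second case *marginal*.

**Theorem 1.** *Let $\sigma>0$, and let $K,c_1,c_2,\gamma$ be arbitrary. Fix a unit vector $\mathbf e$ and put $\delta=W(l\mathbf e)-W(\mathbf 0)$. Except in the marginal case,*
$$\liminf_{l\to0}\frac{\ln\Pr(|\delta|\ge l^\theta)}{\ln l}=\beta(1-\theta)\qquad(0<\theta<1),\tag{8}$$
$$\zeta(q):=\liminf_{l\to0}\frac{\ln\langle|\delta|^q\rangle}{\ln l}=\min(q,\beta)\qquad(q>0).\tag{9}$$
*If the upper limit in Eq. (7) is a limit for all $s\ge0$, these lower limits are limits. In the marginal case both relations hold with "$\le$".*

Equation (8) says that $\Pr(|\delta|\ge u)\approx(l/u)^\beta$. This is the cumulative form of the slope $-1-\beta$ seen in Ref. [2]. By phase invariance, $X=\mathrm{Re}\,W$ has the same exponents as $W$. The proof occupies Secs. IV–VI.

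## IV. Local modifications of the forcing

We first need a bound that does not depend on the earlier state.

**Lemma 1.** *For each $t\ge1$ there is a variable $N_t$, determined by the noise increments in $[t-1,t+1]$ and with a law independent of $t$, such that $1+\|W\|_\infty^2\le N_t$ on $[t,t+1]$ and $\mathbb P(N_t>x)\le Ce^{-cx^2}$.*

*Proof.* Let $\omega$ be the largest oscillation of $\sigma B(\mathbf r,\cdot)$ on $[t-\tau,t]$ over all $\mathbf r$. The field $U=W-\sigma(B-B(t-\tau))$ is differentiable in time. Put $u=\|U\|_\infty$ and evaluate the equation at a maximum point of $|U|$. Since $|G*U|\le u$, the upper derivative of $u$ satisfies
$$\dot u\le(1-K+|b|)u-u^3+C\omega(1+u^2+\omega^2).\tag{10}$$
Hence $\|W(t)\|_\infty^2\le C(\tau^{-1}+\omega^2)$ for $\tau\le1$.

Let $\omega_j$ be the largest such oscillation over subintervals of $[t-1,t+1]$ of length $1/j$. Fernique's theorem and Brownian scaling give $\mathbb P(\omega_j^2>j)\le Cje^{-cj^2}$. Take $N_t=C\min_j(j+\omega_j^2)$. ∎

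The variables $N_t,N_{t+2},\dots$ are independent, so the Cauchy-Schwarz inequality gives
$$\mathbb E\exp\Big(p\int_t^{t+T}(1+\|W\|_\infty^2)\,dt'\Big)\le e^{C_p(T+1)},\tag{11}$$
with $C_p=O(p)$ as $p\to0$.

Now fix a smooth function $0\le\chi\le1$ that equals 1 for $|\mathbf r|\le1/4$ and 0 for $|\mathbf r|\ge1/2$. A *control* is a finite sum $\varphi$ of terms $g(t)\chi(\mathbf r/\rho)$, with $\rho\le1/2$ and $g$ adapted and piecewise continuous. The modified field $W'$ starts from $W(t_0)$ and solves
$$dW'=f(W')\,dt+dH+\varphi\,dt$$
with the *original* forcing $H$. Thus $W'=W$ outside the discs on which the control acts. For $V=W'-W$, Young's inequality gives
$$\partial_t|V|^2\le-|V|^4+C(1+|W|^4+|\varphi|^{4/3}).\tag{12}$$

We define the cost of the control on a bounded time interval by
$$\mathcal C=\int\big(\|(1-\gamma^{-2}\nabla^2)\varphi\|_2^2+\|V\|_2^2\big)dt .$$
For a single term,
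$$\mathcal C\le C\rho^{-2}\int|g|^2dt+C\rho^2\int\|V\|_\infty^2dt.\tag{13}$$
For several terms the first contributions add, up to a constant, and the largest $\rho$ enters the second.

**Lemma 2.** *For every measurable set $A$ of paths and all $x\ge Cy>0$,*
$$\mathbb P(W'\in A,\ \mathcal C\le y\,|\,\mathcal F_{t_0})\le e^x\,\mathbb P(W\in A\,|\,\mathcal F_{t_0})+e^{-cx^2/y}.\tag{14}$$

*Proof.* Put $\psi=\sigma^{-1}[(1-\gamma^{-2}\nabla^2)\varphi-bV]$. Then $\sigma G*\psi=\varphi-bG*V$. So $W'$ solves the full equation (3), with its own mean field and the noise $\mathcal B+\int\psi\,dt$.

Stop $\psi$ when the cost reaches $y$, so that $\int\|\psi\|_2^2dt\le C'y$. Let $\mathbb Q$ be the Girsanov measure under which the shifted noise is a Wiener process. By uniqueness, the solution driven by this noise has under $\mathbb Q$ the conditional law of $W$. It equals $W'$ on $\{\mathcal C\le y\}$.

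The part of the event on which $d\mathbb Q/d\mathbb P\ge e^{-x}$ is bounded by the first term in Eq. (14). On the remaining part, a martingale with quadratic variation at most $C'y$ exceeds $x-C'y/2$. The exponential martingale inequality gives the second term. ∎

From now on $l$ is small, and
$$n=\ln(1/l),\quad h=n^{0.1},\quad N=n^{0.6},\quad \Gamma=e^{C_0Nh},\quad \Xi=e^{n^{0.95}},$$
with $C_0$ a large constant. Both $\Gamma$ and $\Xi$ are smaller than any power of $1/l$. A probability is *negligible* if it is smaller than every power of $l$.

We cut time into blocks $[jh,(j+1)h]$ and write
$$\delta_j=\delta(jh),\qquad \mu_j=\|M((j+1)h,jh)\|,\qquad \Pi_{i,j}=\prod_{i\le\nu<j}4\mu_\nu .$$
An interval is *calm* if $1+\|W\|_\infty^2\le N$ on it, and $H(l\mathbf e)-H(\mathbf 0)$ oscillates by at most $n^2l$ on every subinterval of length $h$. By Lemma 1 and Eq. (2), an interval of length at most $1/l$ is calm except with negligible probability.

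**Lemma 3.** *Let $w$ and $\tilde w$ solve Eq. (4) on a block, with forcings whose difference oscillates by at most $\omega$. Suppose $1+|w|^2\le2N$. Let $M$ be the propagator along $w$, and let $d_0,d_1$ be the initial and final values of $\tilde w-w$. Then $\|M^{\pm1}\|\le\Gamma$. If $|d_0|+\omega\le\Gamma^{-1}$, then $|\tilde w-w|\le\Gamma(|d_0|+\omega)$ throughout the block, and*
$$|d_1-Md_0|\le\Gamma(|d_0|^2+\omega).$$

*Proof.* Subtract the increment of the forcing difference from $\tilde w-w$. While $|\tilde w-w|\le1$, the result $z$ satisfies $\dot z=Df(w)z+O(N\omega+N|\tilde w-w|^2)$, with $\|Df(w)\|\le CN$. Apply Gronwall's inequality and variation of constants, and take $C_0$ large. ∎

In particular, on a calm block,
$$|\delta_{j+1}|\le2\mu_j|\delta_j|+\Gamma n^2l\qquad\text{if }|\delta_j|\le\Gamma^{-3}.\tag{15}$$

The product of the norms $\mu_j$ may be much larger than the norm of the product. To close this gap we use controls that leave the trajectory unchanged at later times. For an adapted displacement $V_0(t)$ starting from zero, the choice
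$$g=\dot V_0-f(W(\mathbf 0,t)+V_0)+f(W(\mathbf 0,t))\tag{16}$$
makes $W'(\mathbf 0,t)=W(\mathbf 0,t)+V_0(t)$ exactly. If $V_0$ returns to zero, the oscillator resumes its original trajectory.

A *loop* in the block starting at $jh$ is the displacement $V_0=\eta\,n^{-2}\sin(\pi n(t-jh))$ for $0\le t-jh\le1/n$, where $\eta^8=1$. Let $M^\eta$ be the propagator over the block with the loop inserted.

**Lemma 4.** *On a calm block, for every vector $v$ there is an $\eta$ with $|M^\eta v|\ge2n^{-6}\mu_j|v|$.*

*Proof.* Write $M^\eta=M(I+E_\eta)$, where $M$ is the unperturbed propagator. During the loop the unperturbed propagator $M_t$ is $I+O(N/n)$, and
$$E_\eta=\int M_t^{-1}\big[Df(W+V_0)-Df(W)\big]M_t\,dt+O(Nn^{-6}).$$
By Eq. (5), the bracket is a term linear in $\eta$ plus the map $v\mapsto-(1+ic_2)|V_0|^2(2v+\eta^2v^*)$. The linear terms cancel exactly in the combination
$$(E_\eta+E_{-\eta}-E_{i\eta}-E_{-i\eta})v=-2(1+ic_2)\eta^2n^{-5}v^*+O(Nn^{-6})|v|.$$
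Choose a unit vector $w$ with $|Mx|\ge\mu_j|w\cdot x|$ for all $x$. For $\eta^2=1$ or $\eta^2=i$, the right-hand side has a component of modulus at least $n^{-5}|v|$ along $w$. The identity matrices also cancel in this combination. So one of the four vectors $(I+E)v$ has a component of modulus at least $n^{-5}|v|/4$ along $w$. ∎

## V. Noisy on-off intermittency

We first show that a large product $\Pi$ leads, with comparable probability, to a burst of the amplitude difference.

**Proposition 1.** *Fix $L$ and let $0\le kh\le Ln$. Uniformly in $k$, $x>0$ and $0<u\le\Gamma^{-3}/2$, and up to negligible terms,*
$$\Pr(\Pi_{0,k}\ge\Xi x)\le\Xi\,\Pr(\|M(kh)\|\ge x),\tag{17}$$
$$\Pr(\Pi_{0,k}\ge\Xi u/l)\le\Xi\,\Pr(|\delta|\ge u).\tag{18}$$

*Proof.* We may assume that $[-1,kh]$ is calm. Insert one loop in each of the $k$ blocks, with $\rho=1/n$. There are $8^k$ deterministic choices. Each has $|g|\le C/n$, and so has bounded cost by Eqs. (12) and (13).

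Apply Lemma 4 successively to the images of a unit vector. For at least one choice, the modified propagator has norm at least $(4n^6)^{-k}\Pi_{0,k}$. Apply Lemma 2 to each choice, with exponential factor $e^{n^{0.9}}$, and sum. Since $k\le Ln^{0.9}$, all losses together are less than $\Xi$. This proves Eq. (17).

For Eq. (18) we compare two modified fields. Both contain the same loop controls, computed from $W$. The second also contains a kick $g=l$ during $[-1/n,0]$, with $\rho=l$. The cost remains bounded. The kick does not reach $l\mathbf e$, so the two fields agree there.

At the origin, their difference $d_j$ at time $jh$ starts from $l/(2n)\le|d_0|\le2l/n$. After time 0 the two forcings are identical. By Lemmas 3 and 4, the loops can be chosen successively so that $|d_{j+1}|\ge n^{-6}\mu_j|d_j|$ as long as $|d_j|\le\Gamma^{-3}$.

If $\Pi_{0,k}\ge\Xi u/l$, it follows that $|d_j|\ge2u$ for some $j\le k$. One of the two fields then has $|\delta_j|\ge u$. Apply Lemma 2, sum over the loops, the two fields and $j$, and use time-shift invariance. ∎

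Next we show that bursts end quickly, and that the products control the difference between bursts.

**Proposition 2.** *Suppose $\Lambda(s)<0$ for some $s>0$. Fix $0<\varepsilon<1/10$ and $Q>0$. Put $J=\lfloor l^{-\varepsilon}\rfloor$ and $\Pi^*=\max_{0\le i\le j\le J}\Pi_{i,j}$. For small $l$:*

*(a) $\Pr(\Pi^*\ge x)\le l^{-2\varepsilon}x^{-s}+l^Q$ for $x\ge1$.*

*(b) $\Pr(|\delta_j|>l^{1-\varepsilon}\text{ for all }0\le j\le J)\le l^Q$.*

*(c) If $[0,Jh]$ is calm, $|\delta_i|\le l^{1-\varepsilon}$ and $\Pi^*\le l^{3\varepsilon-1}$, then $|\delta_j|\le l^{1-2\varepsilon}\Pi^*$ for $i\le j\le J$.*

*Proof.* (a) Equation (17) and Markov's inequality give, for $(j-i)h=O(n)$ and up to a negligible term,
$$\Pr(\Pi_{i,j}\ge x)\le C\,\Xi^{1+s}e^{-c(j-i)h}x^{-s}.\tag{19}$$
Take $k_0=\lceil Ln/h\rceil$ with $L$ so large that
$$\Pr(\Pi_{i,j}>l)\le l^{Q+2}\qquad(k_0\le j-i\le2k_0).\tag{20}$$
If none of these events occurs in the window, every product of at least $k_0$ factors is at most $l$. Then $\Pi^*$ is attained by a shorter product. Summing Eq. (19) over the shorter products proves (a).

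(c) Induction with Eq. (15) gives $|\delta_j|\le\Pi^*(l^{1-\varepsilon}+J\Gamma n^2l)\le l^{1-2\varepsilon}\Pi^*$. This is at most $l^\varepsilon\le\Gamma^{-3}$, so the induction continues.

(b) Divide the window into trials of $2k_0+1$ blocks. Consider the trial starting at time 0, and call it successful if $|\delta_j|\le l^{1-\varepsilon}$ at one of its block ends. Let $\mathcal G$ be the event that $\Pi_{i,j}\le l$ whenever $1\le i$, $j\le2k_0+1$ and $j-i\ge k_0$. We claim that
$$\mathbb P(\text{success}\,|\,\mathcal F_0)\ge e^{-n^{0.85}}\quad\text{whenever}\quad\mathbb P(\mathcal G\,|\,\mathcal F_0)\ge\tfrac12 .\tag{21}$$

*Choice of a starting time.* Put $N'=\ln n$ and $\Gamma'=e^{C_0N'h}$. By Lemma 1, the interval $[1,(2k_0+1)h]$ is calm with $N'$ in place of $N$, with conditional probability $1-o(1)$ uniformly in the past. Work on the intersection of this event with $\mathcal G$. It has conditional probability at least $1/3$.

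Let $i$ maximize $\Pi_{1,i}$ over $1\le i\le k_0+1$. By maximality and the definition of $\mathcal G$, we have $\Pi_{i,j}\le1$ for $i\le j\le i+k_0$, and $\Pi_{i,i+k_0}\le l$.

*A contracting pulse.* Put $R=n^{0.06}$. During $[ih-1,ih]$ use Eq. (16) with $\rho=n^{-0.2}$. Let $V_0$ rise linearly to $R$ in time $R^{-3}$, stay there, and return linearly to zero in time $R^{-3}$. Then $|g|\le CR^4$ and $\int|g|^2dt\le CR^6$. By Eq. (12), $\|V\|_\infty^2\le Cn^{0.16}$. So Eq. (13) bounds the cost over the rest of the trial by $Cn^{0.76}$.

The control is the same at $\mathbf 0$ and $l\mathbf e$. The modified difference $\delta'$ is initially at most $2\sqrt{N'}$. On each ramp it grows by a factor at most $1+O(1/R)$, plus $O(n^2l)$. On the plateau, as long as $|\delta'|\le C\sqrt{N'}$, its drift is
$$R^2A\delta'+O(R\sqrt{N'}\,|\delta'|),\qquad Av=-(1+ic_2)(2v+v^*).$$
The matrix $A$ has trace $-4$ and determinant $3\kappa^2$, so it is stable. In a quadratic norm contracted by $A$, Gronwall's inequality gives
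$$|\delta'_i|\le C\sqrt{N'}e^{-cR^2}+Cn^2l\le\tfrac12\Gamma'^{-3},$$
because $R^2\gg N'h$.

*Return to the laminar level.* After the pulse, the oscillator at the origin is on its original trajectory, so the $\mu_j$ are unchanged. Equation (15), with $\Gamma'$ in place of $\Gamma$, gives
$$|\delta'_j|\le\Pi_{i,j}|\delta'_i|+\Gamma'n^2l\sum_{i<\nu\le j}\Pi_{\nu,j}$$
as long as the earlier values are at most $\Gamma'^{-3}$. Let $j^*\le i+k_0$ be the first index with $\Pi_{i,j^*}\le l^{1-\varepsilon/2}$.

For $j<j^*$ we have $\Pi_{\nu,j}=\Pi_{i,j}/\Pi_{i,\nu}\le l^{\varepsilon/2-1}$. Hence $|\delta'_j|\le\Gamma'^{-3}$, and the recursion remains valid. For $j=j^*$ all the $\Pi_{\nu,j^*}$ are at most 1, and hence $|\delta'_{j^*}|\le l^{1-\varepsilon}$.

Thus, with conditional probability at least $1/3$, one of $k_0+1$ pulses at deterministic times yields success at cost $Cn^{0.76}$. Lemma 2 with $x=n^{0.8}$ proves Eq. (21).

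*Repeated trials.* There are at least $l^{-\varepsilon/2}$ trials. By successive conditioning, the probability that all of them satisfy the condition in Eq. (21) and all fail is negligible. The probability that a given trial violates the condition is at most $2\Pr(\mathcal G^c)$. By Eq. (20), these terms sum to at most $l^{Q+1}$. ∎

## VI. Multi-scaling analysis

*Proof of Theorem 1.* Let $s>\beta$. There are arbitrarily large $T$ with $\langle\|M(T)\|^s\rangle\ge e^{cT}$. By Eq. (11) applied to the moment of order $2s$, values $\|M(T)\|>e^{CT}$ contribute at most 1 when $C$ is large. Split the remaining values above 1 into $O(T)$ ranges $[e^j,e^{j+1})$. One of them supplies an $x$ with
$$e^{c'T}\le x\le e^{CT},\qquad\Pr(\|M(T)\|\ge x)\ge x^{-s}.\tag{22}$$

Define $l$ by $x=l^{\theta-1-\varepsilon}$, so that $T=O(n)$. On a calm interval, $\|M(T)\|\le\Gamma\,\Pi_{0,k}$ with $k=\lfloor T/h\rfloor$. Equation (18) gives
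$$\Pr(|\delta|\ge l^\theta)\ge l^{s(1-\theta+\varepsilon)}/(2\Xi).$$
Letting $s\downarrow\beta$ and $\varepsilon\downarrow0$ proves "$\le$" in Eq. (8). Letting $\theta\downarrow0$ then gives $\zeta(q)\le\beta$. The case $k=0$ of Eq. (18) gives
$$\Pr(|\delta|\ge l/\Xi)\ge1/(2\Xi)\tag{23}$$
for all small $l$. Hence $\zeta(q)\le q$.

The opposite inequalities are trivial if $\beta=0$. Otherwise, outside the marginal case, $\Lambda(s)<0$ for $0<s<\beta$. Apply Proposition 2 to the window ending at the observation time, with $Q>s$ and $\varepsilon$ small. For all small $l$,
$$\Pr(|\delta|\ge l^\theta)\le\Pr(\Pi^*\ge l^{\theta-1+2\varepsilon})+2l^Q\le l^{s(1-\theta)-C\varepsilon}.$$
This completes Eq. (8).

Values $|\delta|>2\sqrt N$ contribute negligibly to $\langle|\delta|^q\rangle$, by Lemma 1. Splitting the other values along a fine finite grid of $\theta$ gives
$$\zeta(q)\ge\inf_{0<\theta<1}\,[q\theta+\beta(1-\theta)]=\min(q,\beta).$$

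Finally, suppose that Eq. (7) is a limit. Choose $s>\beta$ arbitrarily close to $\beta$, with $\Lambda$ differentiable at $s$. Under the weight $\|M(T)\|^s$, Chebyshev's inequality shows that $T^{-1}\ln\|M(T)\|$ concentrates at $\Lambda'(s)>0$. Since $\Lambda(s)>0$, Eq. (22) then holds for *every* large $T$, with $x=e^{(\Lambda'(s)-\varepsilon)T}$ and $\varepsilon$ small. So the lower bound on the probability holds for every small $l$. ∎

We now turn to the difference field. Sample $X$ on a lattice of spacing $a$, and put
$$Z(\mathbf r)=a^{-1}\Big[\sum_{i=1,2}\big(X(\mathbf r+a\mathbf e_i)-X(\mathbf r)\big)^2\Big]^{1/2}.$$
Let $m=a^2\sum Z$, summed over a square of side $l$ with a corner at the origin. We take $l=a\lceil a^{\theta-1}\rceil$ with $0<\theta<1$ fixed. Normalizing the partition function by the mean total mass, we define
$$D(q)=\frac{1}{(q-1)\ln l}\,\ln\frac{l^{-2}\langle m^q\rangle}{(l^{-2}\langle m\rangle)^q}.$$

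**Theorem 2.** *Suppose $0<\beta<1$ and the case is not marginal. Let $a\to0$ along any sequence on which $\langle Z\rangle=a^{\beta-1+o(1)}$; such sequences exist by Theorem 1. Put $q_c=\theta\beta/(1-\beta+\theta\beta)$. Then*
$$\lim D(q)=2-\frac{(1-\beta)\,q}{\theta(1-q)}\qquad(0<q\le q_c),$$
$$\limsup D(q)\le2-\beta\qquad(q>q_c,\ q\ne1).$$

Thus $D(q)$ falls from 2 to $2-\beta$ on $(0,q_c]$, and the difference field is multi-fractal. The value $\beta\approx0.48$ measured in Ref. [2] lies in the range of this theorem.

*Proof.* Fix $0<s<\beta$, a small $\varepsilon$ and a large $Q$. Define all block parameters from $n=\ln(1/a)$, and use a window of $2J$ blocks with $J=\lfloor a^{-\varepsilon}\rfloor$.

The proofs of Proposition 2(b,c) use only an upper bound on the separation. They apply to any pair at distance at most $\ell$, with $a\le\ell\le2l$. The levels $n^2l$, $l^{1-\varepsilon/2}$, $l^{1-\varepsilon}$ and $l^{1-2\varepsilon}$ there become $n^2\ell$, $\ell a^{-\varepsilon/2}$, $\ell a^{-\varepsilon}$ and $\ell a^{-2\varepsilon}$.

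By a union bound, outside an event of probability $Ca^{Q-2}$ the following hold:

- The window is calm for all pairs considered.
- Each site of the square comes within $2la^{-\varepsilon}$ of $W(\mathbf 0)$ at a block end in the first half of the window.
- Each nearest-neighbor pair comes within $a^{1-\varepsilon}$ at a block end in the second half.

Let $\mathcal E$ be the union of this exceptional event with $\{\Pi^*>a^{4\varepsilon}/l\}$. By Proposition 2(a), $\Pr(\mathcal E)\le l^sa^{-C\varepsilon}$.

Outside $\mathcal E$, Proposition 2(c) and Lemma 3 keep every site within $a^\varepsilon$ of $W(\mathbf 0)$ throughout the second half. Its block norms are therefore at most $2\mu_j$. The factor 4 in $\Pi_{i,j}$ absorbs this loss, so Eq. (15) for each nearest-neighbor pair gives $Z\le2a^{-2\varepsilon}\Pi^*$ at the final time. Proposition 2(a) now yields
$$\langle m^q1_{\mathcal E^c}\rangle\le l^{2q}a^{-C\varepsilon}\max(1,l^{s-q}).\tag{24}$$

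For $q<1$, Hölder's inequality gives $\langle m^q1_{\mathcal E}\rangle\le\langle m\rangle^q\Pr(\mathcal E)^{1-q}$, and $\langle m\rangle=l^2\langle Z\rangle$. Let $s\uparrow\beta$ and $\varepsilon\downarrow0$. Up to a factor $a^{o(1)}$,
$$\langle m^q\rangle\le l^{2q}\big[\max(1,l^{\beta-q})+l^{\beta(1-q)}a^{-q(1-\beta)}\big].$$
For $q\le q_c<\beta$ the bracket is of order one. For $q_c<q<1$ its second term dominates, which gives $D(q)\le2-\beta+o(1)$. Concavity and Eq. (23) give $\langle m^q\rangle\ge l^{2q}\langle Z^q\rangle\ge l^{2q}a^{o(1)}$. This proves the equality for $q\le q_c$.

For $q>1$, take $s$ close to $\beta$ and $\varepsilon$ small. Equation (24) at order one shows that $\langle m1_{\mathcal E}\rangle\ge\langle m\rangle/2$. Hölder's inequality then gives $\langle m^q\rangle\ge2^{-q}\langle m\rangle^q\Pr(\mathcal E)^{1-q}$, and again $D(q)\le2-\beta+o(1)$. ∎

## VII. Spatial correlation function

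The correlation function of $X$ satisfies $C(0)-C(l)=\frac12\langle(\mathrm{Re}\,\delta)^2\rangle$. By Theorem 1, its short-distance exponent outside the marginal case is
$$\alpha=\min(2,\beta).$$
It remains to show that nontrivial values of $\beta$ occur.

**Theorem 3.**

*(a) If $K>1$ and $|c_2|\le\sqrt3$, then $\Lambda(s)<0$ for all $s>0$, and $\beta=\infty$.*

*(b) If $K<1$ or $|c_2|>\sqrt3$, then $\beta<\infty$ for every $\sigma>0$.*

*(c) If $|c_2|>\sqrt3$ and $(\kappa-2)(1-K+|b|)<K-1$, then for all small $\sigma$ there is an $s>0$ with $\Lambda(s)<0$.*

*(d) Fix $c_1,c_2$ and $\beta_1>1$. If $\sigma$ is small and $K<K_0(\sigma)$, then $\Lambda(s)<0$ for some $s>0$, and $0<\beta\le\beta_1$.*

For the values $c_1=-2$, $c_2=2$ of Ref. [2], part (b) gives saturation of $\zeta(q)$ at every coupling strength. Part (c) gives $0<\beta<\infty$ for $K\ge1.75$ and weak noise. Part (d) gives an anomalous correlation exponent $0<\alpha<2$. The threshold $\sqrt3$ is known for finite-time exponents of a single noisy oscillator [13,14].

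*Proof.* Along a trajectory $w$, Eq. (5) gives
$$\frac{d}{dt}\ln|v|=1-K-2|w|^2-\mathrm{Re}\Big[(1+ic_2)w^2\frac{v^*}{v}\Big]\le1-K+(\kappa-2)|w|^2.\tag{25}$$
This proves (a).

(b) Choose $R\ge0$ with $1-K+(\kappa-2)R^2=2c>0$, and a unit complex number $\eta$ with $(1+ic_2)\eta^2=-\kappa$. We steer the oscillator at the origin along $w=R\eta\,v/|v|+z$, where
$$\dot v=Df(w)v,\quad v(0)=1,\qquad dz=dW(\mathbf 0,t)-kz\,dt,\quad z(0)=W(\mathbf 0,0)-R\eta .$$
The displacement $w-W(\mathbf 0,t)$ is differentiable and starts from zero. So Eq. (16) applies, and we take $\rho=1/2$.

By Lemma 1, $z$ has bounded moments and $\mathbb E|z|^2\le C(e^{-2kt}+1/k)$. The growth rate in Eq. (25) is at least $2c-C(R|z|+|z|^2)$. For large fixed $k$ and large $T$, Markov's inequality gives $|v(T)|\ge e^{cT}$ with probability at least $3/4$.

By Eqs. (12) and (13), the mean cost is $O(T)$. Lemma 2, with $x$ and $y$ proportional to $T$, gives $\Pr(\|M(T)\|\ge e^{cT})\ge e^{-CT}$. Hence $\Lambda(s)\ge cs-C$.

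(c) Fix $\varepsilon>0$. By Eq. (10), $\|W(t)\|_\infty^2\le1-K+|b|+\varepsilon$ whenever the noise oscillation is small enough over a long enough fixed time before $t$. Otherwise use Lemma 1. On successive unit intervals, $\|W\|_\infty^2$ is thus bounded by a stationary sequence with finite-range dependence and all exponential moments. For small $\sigma$ its mean is at most $1-K+|b|+2\varepsilon$. Equation (25) and Hölder's inequality give
$$\Lambda(s)\le s\big[1-K+(\kappa-2)(1-K+|b|+2\varepsilon)\big]+O(s^2).$$

(d) We first treat $K=0$. The oscillator is then a diffusion with noise amplitude $\varsigma=\sigma\|G\|_2$ in each real component. It is uniformly ergodic, by Lemma 1 and Doeblin's condition.

*A decaying moment.* Baxendale [14, Theorem 3.3] proved that its top Lyapunov exponent is $-\kappa^2\varsigma^2/2+O(\varsigma^4)$, which is negative for small $\sigma$. By subadditivity, uniform ergodicity and Lemma 1, there is a $T_1\ge1$ with $\mathbb E\ln\|M(T_1+1,1)\|\le-1$ for every starting point.

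By Eq. (11), $\mathbb E\|M(T_1+1,1)\|^{2s_0}\le e^{-s_0}$ for some small $s_0>0$, again uniformly. Apply this conditionally to the even and to the odd intervals of length $T_1$, and use the Cauchy-Schwarz inequality. For every starting point,
$$\mathbb E\|M(T,1)\|^{s_0}\le Ce^{-cT}.\tag{26}$$

*A growing moment.* Fix $1<s<\min(2,\beta_1)$. Put $x=|w|^2$ and $\phi=\mathrm{Im}[(1-ic_2)v/w]$. The diffusion never hits $w=0$. The drift of $v/w$ is $-2(1+ic_2)x\,\mathrm{Re}(v/w)$, so $\phi$ is a local martingale. Itô's formula shows that $x$ has drift $2x(1-x)+2\varsigma^2$, and that
$$d[\phi]\ge\varsigma^2\phi^2x^{-1}dt,\qquad d[x]=4\varsigma^2x\,dt,\qquad d[\phi,x]=-2\varsigma^2\phi\,dt .$$

Put $y=|1-x|$, and define $u(x)>0$ by $u'/u=2(1-x)y/x$. Then $u\asymp x^2$ near zero and $u$ decays at infinity. So $Y=|\phi|^su(x)\le C|v|^s$. The drift of $Y$ is at least $Y$ times
$$4y^3+\frac{\varsigma^2}{x}\Big[\frac{s(s-1)}2+8y^4-8y^2-8xy\Big].$$
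The bracket exceeds $s(s-1)/4$ near $x=0$ and near $x=1$. Elsewhere its negative terms contribute at most $C\varsigma^2y^3$ in modulus. For small $\sigma$ the drift is therefore at least $cY$.

Localization is justified by $Y\le C|v|^s$ and Eq. (11). At time 1 the oscillator lies in $1/2\le|w|\le2$ with probability bounded below, and there we may choose a unit vector $v$ with $Y\ge c$. For every starting point,
$$\mathbb E\|M(T,1)\|^s\ge ce^{cT}.\tag{27}$$

*Small coupling.* The variable $w=e^{iKc_1t}W(\mathbf 0,t)$ obeys the uncoupled equation with an extra drift of modulus at most $CK\|W\|_\infty$. In this frame the propagator is the uncoupled one along $w$, times $e^{-Kt}$.

Remove the extra drift on $[0,T]$ by Girsanov's theorem. By Eq. (11), the density $\mathcal D$ satisfies $\mathbb E\mathcal D^p\le e^{C_pK^2(T+1)}$ for each fixed real $p$ and small $K$. Hölder's inequality turns Eq. (26) into $\Lambda(s_0/2)<0$ and Eq. (27) into $\Lambda(\beta_1)>0$, once $K$ is small. ∎

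## VIII. Conclusion

We have proved the bifractal law for the two-dimensional non-local complex Ginzburg-Landau equation with arbitrarily weak noise. One number $\beta$, defined by the linearized motion of a single oscillator, fixes all structure function exponents, the tail of the amplitude differences and the correlation exponent. For $0<\beta<1$ it also determines the low-order generalized dimensions of the difference field and bounds the others.

Several questions remain. The estimates are not uniform as $\sigma\to0$, so the deterministic equation is still open. We have not excluded the marginal case in general, and we have not computed $\beta$ at the coupling $K=0.85$ used in Ref. [2]. The exponents are lower limits unless the limit defining $\Lambda$ exists. Above $q_c$, only an upper bound on $D(q)$ has been proved.
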